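# Global Well-posedness for the Klein–Gordon–Hartree Equation below $H^{\gamma/4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the defocusing Klein–Gordon equation on $\mathbb R^3$ with nonlinearity $(|x|^{-\gamma}*|\phi|^2)\phi$, $2<\gamma<3$. Miao and Zhang proved global well-posedness in $H^s\times H^{s-1}$ for $s>\gamma/4$. For arbitrary data we lower this threshold to an explicit $s_*(\gamma)<(\gamma-1)/3$. The main tool is a Morawetz estimate on tubes moving at the speed of light. For radial data of any size we obtain the optimal range: solutions are global and scatter for all $s\ge\gamma/2-1$, including the critical index, and the problem is ill-posed below it.

## 1. Introduction

This paper concerns the Cauchy problem
$$\Box\phi+\phi+(|x|^{-\gamma}*|\phi|^2)\phi=0\ \text{ in }\mathbb R\times\mathbb R^3,\qquad (\phi,\phi_t)|_{t=0}\in\mathcal H^s:=H^s\times H^{s-1},\tag{1.1}$$
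where $\phi$ is complex valued, $\Box=\partial_t^2-\Delta$ and $2<\gamma<3$. The scaling index is $s_c=\frac\gamma2-1$.

In the energy space, the theory goes back to Menzala and Strauss [14], and Miao and Zheng [16] proved scattering for large data. Below the energy space, Miao and Zhang [15] used Fourier truncation to prove global well-posedness for
$$s>\frac\gamma4=s_c+\frac{1-s_c}2,$$
and for small data in $\mathcal H^{\gamma/6}$. Bhimani [1] later treated data in modulation spaces. We know of no improvement of the large data Sobolev threshold $\gamma/4$. For the cubic wave equation, which formally corresponds to $\gamma=3$, Roy [18] reached $s>13/18$, and Dodson [6,7] reached the critical index for radial data.

Put
$$\beta=\frac{11-2\gamma}3,\qquad \sigma=\min\Big\{1-(\gamma-2)\Big(1-\frac1\beta\Big),\ \frac72-\gamma\Big\},\qquad s_*=s_c+\frac{1-s_c}{1+\beta+\sigma}.$$
Our results are the following. The uniqueness class is given in Proposition 3.1.

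**Theorem 1.1.** *Let $2<\gamma<3$ and $s>s_*$. For every datum in $\mathcal H^s$, (1.1) has a unique global solution with $(\phi,\phi_t)\in C(\mathbb R;\mathcal H^s)$, and it depends continuously on the datum.*

**Theorem 1.2.** *Let $2<\gamma<3$. If $s\ge s_c$, every radial datum in $\mathcal H^s$ has a unique global solution, which depends continuously on the datum and scatters in $\mathcal H^s$ as $t\to\pm\infty$. If $s<s_c$, the solution map is discontinuous at $0$ in $\mathcal H^s$, even on smooth radial data.*

Since $\beta>5/3$ and $\sigma>1/2$, we have $s_*<(\gamma-1)/3<\gamma/4$ for every $\gamma$. For example:

| | $\gamma\to2$ | $\gamma=5/2$ | $\gamma\to3$ |
|---|---|---|---|
| Miao–Zhang [15] | $1/2$ | $5/8$ | $3/4$ |
| Theorem 1.1 (all data) | $3/13$ | $9/20$ | $25/38$ |
| Theorem 1.2 (radial, sharp) | $0$ | $1/4$ | $1/2$ |

For large nonradial data with $s_c\le s\le s_*$ we prove only local well-posedness. Global existence in that range is left open.

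The convolution makes the nonradial problem difficult because it transports energy nonlocally, so the energy flux through a light cone has no evident sign. We therefore localize only the momentum. The proof of Theorem 1.1 has three steps.

*Step 1.* We rescale so that $I\phi$, the solution smoothed above frequency $N$, has energy at most $1$. A Morawetz estimate with a moving convex weight shows that, during a time $R^\beta$, the Hartree potential has integral essentially $O(R)$ along every light ray.

*Step 2.* Waves of frequency much larger than $R$ follow light rays, so this potential is a perturbation for them. Induction on $R$ gives Strichartz bounds at frequencies $\ge N$ for times almost $N^\beta$.

*Step 3.* Over such a time the energy of $I\phi$ changes by about $N^{-\sigma}$ at most, and we iterate.

The operator $I$ is that of Colliander, Keel, Staffilani, Takaoka and Tao [4], and long-time Strichartz estimates are due to Dodson [5]. Su and Zhao [19] combine long-time high–low bilinear bounds with induction on frequency for the cubic Schrödinger equation. The sign of the Hartree term in the Morawetz identity is used in [8], and virial identities transverse to the direction of motion appear in [17,16]. The proof of Theorem 1.2 follows Dodson's use of frequency truncation with local energy decay [6,7]. It closes at the critical index because a radial Hartree potential of finite energy is short range. Localized Strichartz estimates were applied to Hartree terms in [9,10].

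Section 2 collects linear and multilinear estimates, and Section 3 contains the local theory. Theorem 1.2 is proved in Section 4. Section 5 gives the energy estimate, assuming the key Lemma 5.3. We deduce Theorem 1.1 in Section 6 and prove Lemma 5.3 in Section 7.

## 2. Preliminaries

We regard $\phi$ as $\mathbb R^2$ valued and complexify when needed. Set $\alpha=\frac{3-\gamma}2=\frac12-s_c$ and
$$\mathcal If=|x|^{-\gamma}*f,\quad V_f=\mathcal I|f|^2,\quad W_f=V_f^{1/2},\quad F(f)=V_ff,\quad \Lambda(f,g,h,k)=\int\mathcal I(f\cdot g)\,h\cdot k\,dx.$$
The map $f\mapsto W_f$ is pointwise subadditive. By Cauchy–Schwarz and symmetry of the kernel,
$$|\Lambda(f,g,h,k)|\le\|W_fh\|_2\|W_gk\|_2,\qquad \|W_fh\|_2=\|W_hf\|_2.\tag{2.1}$$

If $\phi$ solves (1.1), then $\phi^M=M^{-(5-\gamma)/2}\phi(t/M,x/M)$ solves
$$\Box\phi+\kappa^2\phi+F(\phi)=0\tag{2.2}$$
with $\kappa=1/M$. The energy
$$E_\kappa(\phi)=\tfrac12\|(\nabla_{t,x}\phi,\kappa\phi)\|_2^2+\tfrac14\int V_\phi|\phi|^2$$
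satisfies $E_\kappa(\phi^M)=M^{\gamma-4}E_1(\phi)$. Unless stated otherwise, constants are uniform in $0<\kappa\le1$. With $\omega=\sqrt{\kappa^2-\Delta}$ and $\psi=\phi+i\omega^{-1}\phi_t$, equation (2.2) on an interval $J$ starting at $t_0$ becomes
$$\psi=e^{-i(t-t_0)\omega}\psi(t_0)-i\mathcal D\omega^{-1}F(\operatorname{Re}\psi),\qquad \mathcal DH=\int_{t_0}^te^{-i(t-t')\omega}H(t')\,dt'.$$

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be the usual radial Littlewood–Paley operators, with symbols supported in $|\xi|\le2$ for $\lambda=1$ and in $\lambda/2\le|\xi|\le2\lambda$ otherwise. Write $f_\lambda=P_\lambda f$. A function *has frequency $\lambda$* if its Fourier support lies in $|\xi|\sim\lambda$, or in $|\xi|\lesssim1$ when $\lambda=1$. We fix a dyadic constant $K_0$ that is large compared with the constants in these relations.

If $f$ has frequency $\lambda$, then $|f|^2\lesssim\lambda^3\langle\lambda x\rangle^{-10}*|f|^2$, so $|f|\lesssim\lambda^\alpha W_f$. For any $f$ and any set $Q$ we also have
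$$V_{P_1f}(x)\lesssim\sum_{r\ge1\text{ dyadic}}r^{-\gamma}\int_{B(x,r)}|f|^2,\qquad \Big(\int_Q|f|^2\Big)^2\le(\operatorname{diam}Q)^\gamma\iint_{Q\times Q}\frac{|f(x)|^2|f(y)|^2}{|x-y|^\gamma}.\tag{2.3}$$

We shall use local orthogonality. Suppose the $\widehat{f_C}$ are supported in boundedly overlapping cubes $C$ of side $\sim1/r$, and put $g^*(x)=\sup_y\langle y/r\rangle^{-10}|g(x-y)|$. Then
$$\Big\|g\sum_Cf_C\Big\|_2^2\lesssim\sum_C\|g^*f_C\|_2^2.\tag{2.4}$$
To see this, multiply by a band-limited Schwartz function adapted to each spatial cube of side $r$ and apply Plancherel's theorem.

Fix $p<\infty$ with $4/p<s_c$, and let $\frac1q=\frac12-\frac1p$. Then $q>2$ and $1/q>\alpha$.

**Proposition 2.1** (Klainerman–Tataru [12]; see also [15, Proposition 2.2]). *Let $\lambda\geq1$ and $0<\mu\lesssim\lambda$. If $\hat f$ is supported in a cube of side $\mu$ inside $|\xi|\lesssim\lambda$, then*
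$$\|e^{-it\omega}f\|_{L^qL^p}\lesssim(\mu\lambda)^{1/q}\|f\|_2,\qquad\|e^{-it\omega}f\|_{L^pL^q}\lesssim(\mu\lambda)^{1/p}\|f\|_2.$$

This is uniform in $\kappa$. Indeed, stationary phase in the two angular directions, after a dyadic decomposition near $\xi=0$, bounds the localized kernel by $C\mu^3(1+|t|\mu^2/\lambda)^{-1}$, and the $TT^*$ argument applies.

On $J\times\mathbb R^3$ define
$$\|f\|_{Z_\lambda}=\lambda^{-2/p}\|f\|_{L^pL^q}+\lambda^{\alpha-2/q}\|W_f\|_{L^qL^p},\qquad\|f\|_{Z^s}^2=\sum_\lambda\lambda^{2s}\|f_\lambda\|_{Z_\lambda}^2.$$
If $f$ has frequency $\lambda$, then $V_f$ has Fourier support in $|\xi|\lesssim\lambda$. The Hölder, Bernstein and Hardy–Littlewood–Sobolev inequalities give
$$\|f\|_{Z_\lambda}\lesssim\big((\lambda|J|)^{1/p}+(\lambda|J|)^{1/q}\big)\|f\|_{L^\infty L^2},\qquad \lambda^\alpha\|W_f\|_{L^2L^\infty}\lesssim(\lambda|J|)^{1/p}\lambda\|f\|_{Z_\lambda}.\tag{2.5}$$

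The Christ–Kiselev lemma [3] says that an integral operator bounded from $L^a_t$ to $L^b_t$, with Banach space values and $a<b$, stays bounded when its kernel is restricted to $t'<t$ or to $t'>t$.

**Lemma 2.2.** *Let $f,H$ have frequency $\lambda$, and let $S=L^\infty L^2\cap Z_\lambda$. Then*
$$\|e^{-i(t-t_0)\omega}f+\mathcal DH\|_S\lesssim\|f\|_2+\sup_w\Big|\int_J\langle H,w\rangle\,dt\Big|,\tag{2.6}$$
*where $w$ ranges over functions of frequency $\lambda$ with $\|w\|_S\le1$. The estimate remains true if a bounded Fourier multiplier is applied on the left side.*

**Proof.** Let $v=e^{-it\omega}f$. We have $V_v\lesssim\sum_{\mu\in2^{\mathbb Z}}\mu^{-2\alpha}A_\mu$, where $A_\mu(t,x)$ is the mean of $|v(t)|^2$ over $B(x,1/\mu)$. By (2.4) and Proposition 2.1,
$$\|A_\mu\|_{L^{q/2}L^{p/2}}\lesssim(\lambda\min(\mu,\lambda))^{2/q}\|f\|_2^2.$$
Summing in $\mu$, with $0<\alpha<1/q$, gives the free estimate.

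By $TT^*$ and Christ–Kiselev, the frequency localized advanced Duhamel operator maps the dual of each component of $S$ into $S$. A bounded multiplier can be inserted at the $L^2$ stage of this argument. Duality now gives (2.6). ∎

Next we introduce norms adapted to light rays. Let $R\ge1$, $\tau=R^\beta$ and $|J|\le\tau$. Note that $R\le\tau\le R^3$. For $x_0\in\mathbb R^3$ and $e\in\mathbb S^2$, write $z=x-x_0-te$, and let $\perp$ denote components orthogonal to $e$. Define the tubes
$$\mathbb T_r=\{(t,x):t\in J,\ |z^\perp|\le r,\ |z\cdot e|\le L_r\},\qquad L_r=r+\sqrt{\tau r},$$
with time slices $\mathbb T_r(t)$, and the norms
$$\|g\|_Y=\sup_{x_0,e}\|1_{\mathbb T_R}g\|_{L^2L^\infty},\qquad\|f\|_X=\sup_{\|g\|_Y\le1}\|fg\|_{L^2_{t,x}},\qquad S_\lambda=L^\infty L^2\cap Z_\lambda\cap X.$$
They are invariant under space translations. Comparable values of $R$ give equivalent norms on a given interval.

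**Lemma 2.3.** *If $\lambda\ge K_0R$, then (2.6) holds with $S=S_\lambda$.*

**Proof.** Let $P$ be a smooth cutoff to frequency $\lambda$, and let $\|g_1\|_Y,\|g_2\|_Y\le1$. It suffices to prove
$$\iint_{J\times J}\big|\langle e^{-i(t-t')\omega}P(g_2H_2)(t'),(g_1H_1)(t)\rangle\big|\,dt\,dt'\lesssim\|H_1\|_{L^2_{t,x}}\|H_2\|_{L^2_{t,x}}.\tag{2.7}$$
Indeed, (2.7) gives the free estimate in $X$ by $TT^*$. It also gives the only Duhamel estimate not covered by the preceding proof.

Take a smooth partition $\sum P_C^2=1$ into cubes of side $1/R$, and let $e_C$ be the direction of the center of $C$. By the dual of (2.4),
$$P_C(g_jH_j)=g_j^*H_{j,C},\qquad\sum_C\|H_{j,C}\|_2^2\lesssim\|H_j\|_2^2.$$
For $|t|\le R^3$ and $k\ge1$, the $k$th derivatives of $t(\omega(\xi)-e_C\cdot\xi)$ are $O(R^k)$ near $C$. Hence the kernel of the propagator localized to $C$ is $O(R^{-3}\langle(x-te_C)/R\rangle^{-10})$. The contribution of $C$ to (2.7) is therefore bounded by an average over $y$ of
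$$\int_{\mathbb R^3}\Big(\int_J(g_1^*|H_{1,C}|)(t,x+te_C)\,dt\Big)\Big(\int_J(g_2^*|H_{2,C}|)(t',x-y+t'e_C)\,dt'\Big)dx.$$
The $L^2_t$ norm of $g_j^*$ on any light ray is $O(1)$. Cauchy–Schwarz in $t,t',x$ and $C$ finishes the proof. ∎

**Lemma 2.4.** *Let $(\mathcal X,\mathcal Y)$ be one of $(L^pL^q,L^qL^p)$, $(L^\infty L^2,L^2L^\infty)$, $(X,Y)$. Let $f_j$ have frequency $\lambda_j$, with $\lambda_1\gtrsim\lambda_2\gtrsim\lambda_3\gtrsim\lambda_4$. Then $\Lambda$, evaluated on the $f_j$ in any order, satisfies*
$$\int_J|\Lambda|\,dt\lesssim\lambda_3^{\gamma-3}\|f_1\|_{\mathcal X}\|f_2\|_{\mathcal X}\cdot\lambda_3^\alpha\|W_{f_3}\|_{\mathcal Y}\cdot\lambda_4^\alpha\|W_{f_4}\|_{\mathcal Y}.$$

**Proof.** In each case $\|fg\|_{L^2_{t,x}}\le\|f\|_{\mathcal X}\|g\|_{\mathcal Y}$. By (2.1), $|\Lambda|$ is at most $\|W_{f_3}f_1\|_2\|W_{f_4}f_2\|_2$, or the same expression with $f_1,f_2$ interchanged. This settles the case $\lambda_4\sim\lambda_3$.

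If $\lambda_4\ll\lambda_3$, the product containing $f_4$ has frequency $\gtrsim\lambda_3$. On such functions $\mathcal I$ is convolution with a kernel of $L^1$ norm $O(\lambda_3^{\gamma-3})$. Now use translation invariance and $|f_j|\lesssim\lambda_j^\alpha W_{f_j}$. ∎

Finally we record two identities. Let $u$ be a smooth solution of $\Box u+\kappa^2u+F(u)=G$. Then
$$\tfrac d{dt}E_\kappa(u)=\langle G,u_t\rangle.$$
Let $b(t,x)$ be a smooth gradient field, bounded together with its derivatives. Put $c=\frac12\operatorname{div}b$, $\mathcal A_b=b\cdot\nabla+c$ and $\rho=|u|^2$. Since $\mathcal A_b$ is antisymmetric, integration by parts gives
$$\begin{aligned}\frac d{dt}\int\Big(\tfrac12c_t\rho-u_t\cdot\mathcal A_bu\Big)&=\int\Big(\nabla b(\nabla u,\nabla u)-u_t\cdot(b_t\cdot\nabla)u+\tfrac12\rho\,\Box c\Big)\\&\quad+\frac\gamma4\iint\frac{(b(x)-b(y))\cdot(x-y)}{|x-y|^{\gamma+2}}\rho(x)\rho(y)-\langle G,\mathcal A_bu\rangle.\end{aligned}\tag{2.8}$$

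## 3. Local existence at the critical regularity

In this section constants may depend on $\kappa$.

**Proposition 3.1.** *Let $s\ge s_c$. Every datum in $\mathcal H^s$ has a unique maximal solution of (2.2) with $(\phi,\phi_t)\in C\mathcal H^s$ and $\phi\in Z^s$ on compact subintervals of $[0,T^*)$. It depends continuously on the datum. If $\|\phi\|_{Z^{s_c}([0,T^*))}<\infty$, then $T^*=\infty$ and $\phi$ scatters in $\mathcal H^s$. If $s>s_c$, then $T^*$ is bounded below in terms of the $\mathcal H^s$ norm of the datum.*

**Proof.** We claim that
$$\big\|\mathcal D\omega^{-1}[\mathcal I(f_1\cdot f_2)f_3]\big\|_{L^\infty H^s\cap Z^s}\lesssim\sum_{\{i,j,k\}=\{1,2,3\}}\|f_i\|_{Z^s}\|f_j\|_{Z^{s_c}}\|f_k\|_{Z^{s_c}}.\tag{3.1}$$
For rough functions the nonlinear term is defined by continuous extension using this estimate.

Let the input frequencies be $\lambda_1\ge\lambda_2\ge\lambda_3$, and measure the first input in $Z^s$. Let $\lambda_0\lesssim\lambda_1$ be the output frequency, and $\lambda_{\min}$ the least of the four. Apply Lemma 2.2, and Lemma 2.4 with $(L^pL^q,L^qL^p)$. Apart from a factor $(\lambda_1/\lambda_{\min})^{4/p}$, the normalized dyadic pieces have the following coefficients.

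- If $\lambda_0\ge\lambda_2$, then $\lambda_0\sim\lambda_1$, and the coefficient is $\lambda_1^{-1}\lambda_2^{s_c}\lambda_3^{1-s_c}\le(\lambda_3/\lambda_1)^{1-s_c}$.
- If $\lambda_0<\lambda_2$, then $\lambda_2\sim\lambda_1$. Since $2s_c<1$, the coefficient is
$$\lambda_0^{s-1}\lambda_1^{-s-s_c}\lambda_3^{-s_c}\max(\lambda_0,\lambda_3)^{2s_c}\min(\lambda_0,\lambda_3)\le(\lambda_0/\lambda_1)^s(\lambda_3/\lambda_1)^{s_c}.$$

The total is $O((\lambda_{\min}/\lambda_1)^{s_c-4/p})$, and Young's inequality gives (3.1).

The contraction principle now applies on any interval where the free solution is small in $Z^{s_c}$. The $Z^{s_c}$ norm of a fixed function tends to zero on shrinking intervals and on tails. Uniqueness, continuous dependence, persistence of regularity and the scattering criterion thus follow from (3.1) by subdividing the time interval. Finally, if $\mu\geq1$ and $\mu|J|\le1$, (2.5) bounds the free solution in $Z^{s_c}(J)$ by $C(\mu^{s_c-s}+(\mu|J|)^{1/p})\|\psi(0)\|_{H^s}$. This gives the last assertion. ∎

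By energy conservation and persistence, data in $\bigcap_k\mathcal H^k$ have global solutions in that class. We call these solutions *smooth*.

The next argument is a form of the small dispersion method of [2].

**Proposition 3.2.** *If $s<s_c$, there are smooth radial solutions $\phi^{(n)}$ of (1.1) and times $t_n\to0$ such that the data tend to $0$ in $\mathcal H^s$ and $\|\partial_t\phi^{(n)}(t_n)\|_{H^{s-1}}\to\infty$.*

**Proof.** Fix a real radial Schwartz function $f\ne0$ with Fourier support in an annulus. For $0<\nu\le1\le\lambda$, solve
$$\Phi_{tt}+\nu^2(\lambda^{-2}-\Delta)\Phi+F(\Phi)=0,\qquad(\Phi,\Phi_t)(0)=(f,0).$$
The map $F$ is locally Lipschitz on $H^2$, and the sine propagator has norm at most $|t|$. So $\|\Phi(t)-f\|_{H^2}\lesssim t^2$ for small $t$, uniformly in $\nu$ and $\lambda$. The equation then gives $\Phi_t=-tF(f)+O_{L^2}(t^3+\nu^2t)$. Hence $\|\Phi_t(t_*)\|_{H^{s-1}}\gtrsim1$ for some fixed $t_*>0$ and all small $\nu$.

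The function $\phi=\nu^{-1}\lambda^{(5-\gamma)/2}\Phi(\lambda t/\nu,\lambda x)$ solves (1.1). Its datum has norm $\sim\nu^{-1}\lambda^{s-s_c}$, whereas $\|\phi_t(\nu t_*/\lambda)\|_{H^{s-1}}\gtrsim\nu^{-2}\lambda^{s-s_c}$. Take $\nu=\lambda^{2(s-s_c)/3}$ and let $\lambda\to\infty$. ∎

## 4. Global existence for radial data

Put $\delta=(\gamma-2)/4$, $\varrho=\langle x\rangle^{-(1+\delta)/2}$ and
$$\|f\|_{LE}=\sup_{D>0}D^{-1/2}\|f\|_{L^2(J\times\{|x|<D\})}.$$
For $\lambda\ge2$ we have the local energy estimate
$$\big\|P_\lambda\big(e^{-it\omega}f+\mathcal D(H+H')\big)\big\|_{L^\infty L^2\cap LE\cap Z_\lambda}\lesssim\|f_\lambda\|_2+\|H_\lambda\|_{L^1L^2}+\|\varrho^{-1}H'\|_{L^2_{t,x}}.\tag{4.1}$$
It follows by the argument of [11]. Localize with a smooth symbol $\vartheta(\xi/\lambda)$ to a sector, say $\xi_1\gtrsim\lambda$, where $\partial_{\xi_1}\omega\sim1$. The integrals $\int e^{ix_1\xi_1}\vartheta(\xi/\lambda)(\omega(\xi)-\theta\pm i0)^{-1}d\xi_1$ are then uniformly bounded. By Plancherel in $(t,x_2,x_3)$, the retarded and advanced operators map $L^1_{x_1}L^2$ to $L^\infty_{x_1}L^2$. Now $TT^*$, duality and Christ–Kiselev give (4.1).

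**Lemma 4.1.** *For radial functions the following hold.*

(a) *If $E_\kappa(u)\le\mathcal N^2\le1$, then $V_{P_1u}\lesssim\mathcal N\varrho^2$.*

(b) *If $h=\sum_{\lambda\ge2}h_\lambda$, with $h_\lambda$ of frequency $\lambda$, then $\|W_h\|_{L^2L^6}^2\lesssim\sum\lambda^{2s_c}\|h_\lambda\|_{LE}^2$.*

**Proof.** (a) Let $D=|x|$ and $M_r=\int_{B(x,r)}|u|^2$. For $r\le D/2$ there are $\gtrsim(D/r)^2$ disjoint rotated copies of $B(x,r)$. So (2.3) gives
$$M_r\lesssim\mathcal Nr^{\gamma/2}\min(1,r/D).$$
This suffices if $D\le4$. Otherwise let $r_0=D^{1/2}$. Then $\sum_{r\ge r_0}r^{-\gamma}M_r\lesssim\mathcal ND^{-1-\delta}$. Integrating $\partial_ru$ shows that the oscillation of $u$ on $B(x,r_0)$ is $O(\mathcal Nr_0^{1/2}/D)$. Therefore
$$\sum_{r\le r_0}r^{-\gamma}M_r\lesssim r_0^{3-\gamma}\sup_{B(x,r_0)}|u|^2\lesssim r_0^{-\gamma}M_{r_0}+\mathcal N^2D^{-\gamma/2}\lesssim\mathcal ND^{-1-\delta}.$$

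(b) Let $\varsigma_D$ be the uniform probability measure on $|x|=D$. The function $\langle x\rangle^{-\gamma}*\varsigma_D$ is $O(\langle D\rangle^{-2}\langle|x|-D\rangle^{2-\gamma})$ for $|x|\le2\langle D\rangle$, and $O(\langle x\rangle^{-\gamma})$ elsewhere. Its $L^3$ norm is $O(\langle D\rangle^{-1-\delta})$, because $\delta<\min(\frac13,\gamma-2)$. Thus $\|V_g\|_3\lesssim\|\varrho g\|_2^2$ for radial $g$ of frequency $1$. By scaling,
$$\|V_{h_\lambda}\|_{L^1L^3}\lesssim\lambda^{\gamma-1}\|\varrho(\lambda x)h_\lambda\|_{L^2_{t,x}}^2\lesssim\lambda^{\gamma-2}\|h_\lambda\|_{LE}^2.$$
The Littlewood–Paley inequality holds in $L^2$ with any $A_2$ weight [13]. Applied with the weights $|x-\cdot|^{-\gamma}$, it gives $V_h\lesssim\sum V_{h_\lambda}$ pointwise. ∎

**Proof of Theorem 1.2.** The case $s<s_c$ is Proposition 3.2. For $s\ge s_c$, Proposition 3.1 and time reversal reduce the theorem to a bound in $Z^{s_c}([0,T^*))$.

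Replace $\phi$ by $\phi^M$, with $M$ dyadic, and set
$$\ell=P_1\phi,\qquad h=\phi-\ell,\qquad\Pi=\sum_{\lambda\le16}P_\lambda,\qquad u=\Pi\phi=\ell+\Pi h.$$
On $J=[0,T]$ define
$$\mathcal N^2=\sup_JE_\kappa(u)+\|\varrho\nabla u\|_{L^2_{t,x}}^2+\|\langle x\rangle^{-2}u\|_{L^2_{t,x}}^2+\sum_{\lambda\ge2}\lambda^{2s_c}\|\psi_\lambda\|_{L^\infty L^2\cap LE\cap Z_\lambda}^2,$$
and let $\eta$ be the value of $\mathcal N$ at $T=0$.

Then $\eta\to0$ as $M\to\infty$. Indeed, let $c_\lambda=\lambda^{s_c}\|\psi_\lambda(0)\|_2\in\ell^2$ be computed before rescaling. Since $\int V_f|f|^2\lesssim\|f\|_{\dot H^{\gamma/4}}^4$,
$$\eta^2\lesssim\sum_{\lambda\lesssim M}(\lambda/M)^{2-2s_c}c_\lambda^2+\Big(\sum_{\lambda\lesssim M}(\lambda/M)^{1-s_c}c_\lambda^2\Big)^2+\sum_{\lambda\gtrsim M}c_\lambda^2.$$

We shall prove, for smooth radial solutions, that
$$\mathcal N\le1\quad\Longrightarrow\quad\mathcal N^2\lesssim\eta^2+\mathcal N^3.\tag{4.2}$$

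(i) *High frequencies.* For $k=h$ or $k=\Pi h$, write $F(\ell+k)=F(\ell)+F'(\ell)k+Q(k)$, where
$$F'(\ell)k=V_\ell k+2\mathcal I(\ell\cdot k)\ell,\qquad Q(k)=V_k\ell+2\mathcal I(\ell\cdot k)k+V_kk.$$
By (2.1), $|\langle F'(\ell)k,w\rangle|\le3\|W_\ell k\|_2\|W_\ell w\|_2$. The same holds with $k=\nabla\ell$. Hence Lemma 4.1(a) gives
$$\|\varrho^{-1}F'(\ell)k\|_{L^2_{t,x}}+\|\varrho^{-1}\nabla F(\ell)\|_{L^2_{t,x}}\lesssim\mathcal N^2.\tag{4.3}$$
By (2.1), Hölder's inequality and Sobolev embedding,
$$|\langle Q(k),w\rangle|\lesssim\|W_\ell k\|_2\|W_k\|_6\|w\|_3+\|W_k\|_6^2\|k\|_{H^{s_c}}\|w\|_{H^{1-s_c}}.$$
Since $H^{1-s_c}\subset L^3$, Lemma 4.1 gives
$$\|Q(k)\|_{L^1H^{s_c-1}}\lesssim\mathcal N^2.\tag{4.4}$$
By (4.1), and since $\sum\lambda^{2s_c-2}<\infty$, the last term in $\mathcal N^2$ is $O(\eta^2+\mathcal N^4)$.

(ii) *Low frequencies.* Choose a radial $\zeta\sim\langle x\rangle^{-3-\delta}$ with Fourier support in $|\xi|\le1$. For instance, convolve $\langle x\rangle^{-3-\delta}$ with a nonnegative radial band-limited Schwartz function. Let $b=\frac x{|x|}*\zeta$. Then $|b|\lesssim1$, $\nabla b\gtrsim\varrho^2$ as a matrix, $0\le c\lesssim\langle x\rangle^{-1}$, and $\Box c=4\pi\zeta$.

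The double integral in (2.8) is nonnegative. By (2.8), Hardy's inequality and the energy identity, the first three terms in $\mathcal N^2$ are bounded by a constant times
$$\eta^2+\sum_{\mathcal A\in\{\partial_t,\mathcal A_b\}}\int_J|\langle G,\mathcal Au\rangle|\,dt.$$
Here, since $\Pi F(\ell)=F(\ell)$,
$$G=F(u)-\Pi F(\phi)=\big[F'(\ell)\Pi h-\Pi F'(\ell)h\big]+\big[Q(\Pi h)-\Pi Q(h)\big].$$

The function $\mathcal Au$ has bounded frequency and is $O(\mathcal N)$ in $L^\infty L^2$. So the second bracket contributes $O(\mathcal N^3)$ by (4.4). The first bracket, paired with $\mathcal A\Pi h$, contributes $O(\mathcal N^3)$ by (4.3), because $\|\varrho\mathcal A\Pi h\|_{L^2_{t,x}}\lesssim\mathcal N$. Paired with $\mathcal A\ell$ it gives
$$\langle F'(\ell)(\Pi-1)h,\mathcal A\ell\rangle=0,$$
because the two Fourier supports lie in $|\xi|\ge12$ and $|\xi|\le3$. This proves (4.2).

Fix $M$ large. By continuity, $\mathcal N\lesssim\eta$ for all $T$. By radial approximation and Fatou's lemma, the same bound holds for the rough solution on $[0,T^*)$. Thus $\sum_{\lambda\ge2}\lambda^{2s_c}\|\phi_\lambda\|_{Z_\lambda}^2<\infty$ and $\psi_1\in L^\infty L^2$. By (2.5) and Proposition 3.1, $T^*=\infty$.

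(iii) *Scattering.* Constants may now depend on $\kappa$. It remains to show that $\ell\in Z_1([0,\infty))$. The function $\ell$ is uniformly Lipschitz in $(t,x)$. It also satisfies $\langle x\rangle^{-2}\ell\in L^2_{t,x}$ and $|\ell|\lesssim W_\ell\lesssim\varrho$. Hence $\|\ell(t)\|_\infty\to0$ as $t\to\infty$.

By Hardy–Littlewood–Sobolev, the $Z_1$ norm is controlled by $L^pL^q$ and $L^qL^{p_1}$, where $\frac1{p_1}=\frac1p+\frac\alpha3$. Both exponent pairs $(a_1,a_2)$ satisfy $a_j>2$ and $\frac2{a_1}+\frac3{a_2}<\frac32$. These conditions persist when the exponents are multiplied by $1-\theta$, for small $\theta>0$.

At bounded frequency the Klein–Gordon kernel decays like $|t|^{-3/2}$, so the Strichartz estimates hold for the smaller exponents. The proof of (3.1) therefore bounds the corresponding norms of $\ell$ by $C(1+\|\phi\|_{Z^{s_c}}^3)$. Interpolating with $L^\infty_{t,x}$, we obtain
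$$\|\ell\|_{Z_1([T,T'])}\lesssim\sup_{t\ge T}\|\ell(t)\|_\infty^\theta\,\big(1+\|\ell\|_{Z_1([T,T'])}\big)^3.$$
For large $T$, continuity in $T'$ gives the required bound. ∎

## 5. Energy estimate for the smoothed solution

We now drop radial symmetry. Fix $s_c<s<1$ and $0<\varepsilon<1/4$. Take $p$ large depending on $\gamma,s,\varepsilon$, and then $N$ large. We write $A\lessapprox A'$ for $A\lesssim N^{C/p}A'$, where the constant $C$ in the exponent does not depend on $p$.

Let $I=I_N$ have symbol $m(\xi)=\widetilde m(|\xi|/N)$, where $\widetilde m$ is smooth and nonincreasing, $\widetilde m(r)=1$ for $r\le1$, and $\widetilde m(r)=r^{s-1}$ for $r\ge2$. Let $\phi$ be a smooth solution of (2.2), and put $u=I\phi$. Then
$$\Box u+\kappa^2u+F(u)=G:=F(u)-IF(\phi).$$
In this section and in Section 7, all intervals $J$ are assumed to satisfy $\sup_JE_\kappa(u)\le1$.

**Proposition 5.1.** *If $|J|\le(N^{1-\varepsilon}/2)^\beta$, then $E_\kappa(u)$ varies by at most $N^{-\sigma+\varepsilon}$ on $J$.*

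Let $1\le R\le N$ and $|J|\le\tau=R^\beta$. Define
$$[f]_\lambda=\lambda^\alpha\|W_f\|_Y,\qquad U_\lambda=|u_\lambda|+\lambda^{-1}|\nabla_{t,x}u_\lambda|,\qquad B_\lambda=[U_\lambda]_\lambda,$$
$$B=\sup_\lambda\lambda^{-1/p}B_\lambda,\qquad B^*=\sup_\lambda\min(\lambda,N)^{\gamma-2}\lambda^{-1/p}B_\lambda\le N^{\gamma-2}B.$$
By (2.5),
$$B_\lambda\le\lambda^\alpha\|W_{U_\lambda}\|_{L^2L^\infty}\lesssim(\lambda|J|)^{1/p}\lambda\|I\psi_\lambda\|_{Z_\lambda}\qquad(\lambda\ge2).\tag{5.1}$$
For $2K_0R\le\mu\le N$, consider the hypothesis
$$\lambda\|I\psi_\lambda\|_{S_\lambda}\lesssim1\quad\text{for all }\lambda\ge\mu/K_0.\tag{5.2}$$

**Lemma 5.2.** *Assume (5.2).*

(a) *For $\lambda\ge\mu$,*
$$\lambda\|I\psi_\lambda\|_{S_\lambda}\le C_0+C\tau^{1/p}\mu^{-1}(B+B^2),$$
*where $C_0$ does not depend on the constant in (5.2).*

(b) *If each $w_\lambda$ has frequency $\lambda$ and $|w_\lambda|\lesssim\lambda U_\lambda$, then*
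$$\sum_\lambda\int_J|\langle G,w_\lambda\rangle|\,dt\lessapprox N^{-2}BB^*.$$

(c) *If $w$ has frequency $\nu<N/K_0$, then $\int_J|\langle G,w\rangle|\,dt\lessapprox N^{\gamma-4}B\,\nu^{-1}[w]_\nu$.*

*Part (a) holds without (5.2) if $Y$ is replaced by $L^2L^\infty$ in the definition of $B$.*

**Proof.** Decompose the inputs of $F$ into pieces $\phi^j=\phi_{\lambda_j}$, with $\lambda_1\ge\lambda_2\ge\lambda_3$. Test against a function $w$ of frequency $\lambda_0\lesssim\lambda_1$, and write $m_j=m(\lambda_j)$. The order of the arguments of $\Lambda$ plays no role in Lemma 2.4, so we list them by size.

In (a) we have $\lambda_1\gtrsim\mu$. In (b) and (c) we have $\lambda_1\gtrsim N$, since otherwise the contribution to $G$ vanishes. So (5.2) applies at all frequencies comparable to $\lambda_1$.

**Case 1:** $\lambda_2\ll\lambda_1\sim\lambda_0$. Lemma 2.4 gives
$$\int_J|\Lambda(\phi^1,\phi^2,\phi^3,Iw)|\lesssim\frac{\lambda_2^{\gamma-3}B_{\lambda_2}B_{\lambda_3}}{\lambda_1m_2^2}\|w\|_X.\tag{5.3}$$
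The corresponding contribution to $\langle G,w\rangle$ is
$$\big[\Lambda(I\phi^1,I\phi^2,I\phi^3,w)-\Lambda(I\phi^1,\phi^2,\phi^3,w)\big]+\big[\Lambda(I\phi^1,\phi^2,\phi^3,w)-\Lambda(\phi^1,\phi^2,\phi^3,Iw)\big].$$
The first bracket obeys (5.3), and vanishes unless $\lambda_2\gtrsim N$.

On $\phi^1$ and $w$, the operator $I$ is convolution with an even kernel $k$ such that $\int|y||k(y)|\,dy\lesssim m_1/\lambda_1$. If $T_y$ denotes translation, the second bracket equals
$$\int k(y)\big[\Lambda(\phi^1,T_y\phi^2,T_y\phi^3,T_yw)-\Lambda(\phi^1,\phi^2,\phi^3,T_yw)\big]dy.$$
Since $[T_y\phi^j-\phi^j]_{\lambda_j}\lesssim|y|\lambda_j[\phi^j]_{\lambda_j}$, it obeys (5.3) with an extra factor $\lambda_2/\lambda_1$.

**Case 2:** $\lambda_2\sim\lambda_1$. Put $\nu_1=\max(\lambda_0,\lambda_3)$. We have $m_0\gtrsim m_1$ and $\lambda_0m_0/m_3\lesssim\nu_1$. Lemma 2.4 therefore gives
$$\int_J\big(|\Lambda(\phi^1,\phi^2,\phi^3,Iw)|+|\Lambda(I\phi^1,I\phi^2,I\phi^3,w)|\big)\lesssim\frac{\nu_1^{\gamma-2}B_{\lambda_3}}{(\lambda_1m_1)^2}\,\frac{[w]_{\lambda_0}}{\lambda_0}.\tag{5.4}$$

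It remains to sum. Let $g(\nu)=\nu^{\gamma-4+2/p}m(\nu)^{-2}$. Since $s>s_c$, $\gamma<3$ and $p$ is large,
$$\sum_{\nu\le N}\nu g(\nu)\lesssim1,\qquad\sum_{\nu\gtrsim\mu}g(\nu)\lesssim g(\mu)\le\mu^{-1}.$$

For (a), apply Lemma 2.3. The free term is at most $C_0$ by the energy bound. The test functions satisfy $\|w\|_X\lesssim1$ and, by (2.5), $\lambda^{-1}[w]_\lambda\lesssim(\tau\lambda)^{1/p}$. The sums of (5.3) and (5.4) are bounded by constants times
$$B^2\lambda^{-1}\sum_{\nu\lesssim\lambda}\nu g(\nu)\lesssim\frac{B^2}\mu\qquad\text{and}\qquad\tau^{1/p}B\sum_{\lambda_1\gtrsim\lambda}g(\lambda_1)\lesssim\frac{\tau^{1/p}B}\mu.$$
The last assertion of the lemma follows in the same way with the pair $(L^\infty L^2,L^2L^\infty)$. In that case the energy supplies the $L^\infty L^2$ bounds.

For (b), we have $\|w_\lambda\|_X\lesssim1$ when $\lambda\gtrsim N$, and $[w_\lambda]_\lambda\lesssim\lambda B_\lambda$ for all $\lambda$. Sum first over $\lambda_1$. With $\bar\nu=\max(\nu,N)$, both cases are bounded by
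$$\sum_{\nu'\le\nu}\frac{\nu^{\gamma-2}B_\nu B_{\nu'}}{(\bar\nu\, m(\bar\nu))^2}\lesssim N^{-2}BB^*\sum_\nu\nu^{2/p}(N/\bar\nu)^{2(s-s_c)}\lessapprox N^{-2}BB^*.$$

In (c) only Case 2 occurs, and we use $\sum_{\lambda_1\gtrsim N}g(\lambda_1)\lessapprox N^{\gamma-4}$. ∎

The key estimate is the following. Its proof is given in Section 7.

**Lemma 5.3.** *If (5.2) holds and $B^2\lesssim N$, then $B^2\lessapprox R$.*

**Proof of Proposition 5.1.** (i) We prove by induction on dyadic $R\in[1,N^{1-\varepsilon}]$ that, whenever $|J|\le R^\beta$,
$$B^2\le N^{\varepsilon/2}R,\qquad\lambda\|I\psi_\lambda\|_{S_\lambda}\le2C_0\quad\text{for }\lambda\ge RN^\varepsilon.\tag{5.5}$$

Let $R=1$, and let $\widetilde B\ge B$ be defined with $L^2L^\infty$ in place of $Y$. For $\lambda\le2K_0$, the energy bound and (2.3) give $W_{U_\lambda}\lesssim1$. For larger $\lambda$, use (5.1) and the last assertion of Lemma 5.2 with $\mu=2K_0$. Together these give
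$$\widetilde B\lesssim|J|^{1/p}(1+\widetilde B)^2.$$
By continuity, $\widetilde B\le1$ on intervals of a fixed small length. Hence $\widetilde B\lesssim1$ when $|J|\le1$. Lemma 5.2(a) now gives (5.5). It also gives $\lambda\|I\psi_\lambda\|_{S_\lambda}\lesssim1$ for all $\lambda\ge2K_0$.

Let $R\ge2$, and assume the claim for smaller radii. Split $J$ into $O(1)$ intervals of length at most $\max(1,R/K_0)^\beta$. The induction hypothesis, or the base case, gives (5.2) with $\mu=RN^\varepsilon$, and $B^2\lesssim N^{\varepsilon/2}R\le N$. The constants here do not depend on $R$ or $N$.

Lemma 5.3 gives $B^2\lessapprox R$, which implies the first part of (5.5). Lemma 5.2(a) then bounds the second quantity by $C_0+O(N^{C/p-\varepsilon})\le2C_0$. This closes the induction.

(ii) Let $R$ be the largest dyadic number not exceeding $N^{1-\varepsilon}$. By (5.5) and (5.1), $B^2\le N$, and $\nu^{-1/p}B_\nu\lessapprox1$ for $\nu\ge N$.

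For $N^\varepsilon\le\nu\le N$, split $J$ into $O((N/\nu)^\beta)$ intervals on which (5.5) applies at frequency $\nu$. Adding the squares of the $L^2L^\infty$ bounds in (5.1) gives $B_\nu^2\lessapprox(N/\nu)^\beta$. Since $\varepsilon<1-1/\beta$, it follows that
$$B^*\lessapprox\max_{1\le\nu\le N}\nu^{\gamma-2}\min\{N,(N/\nu)^\beta\}^{1/2}=N^{3/2-\sigma}.$$
The maximum is attained at $\nu=N^{1-1/\beta}$ or at $\nu=N$. Lemma 5.2(b), with $w_\lambda=\partial_tu_\lambda$, gives $\int_J|\langle G,u_t\rangle|\,dt\lessapprox N^{-\sigma}$. ∎

## 6. Proof of Theorem 1.1

By persistence of regularity we may assume $s_*<s<1$. The lower bound on $s$ is equivalent to
$$\frac{1-s}{s-s_c}<\beta+\sigma.\tag{6.1}$$
By Proposition 3.1, approximation and time reversal, it suffices to bound smooth solutions in $\mathcal H^s$ on $[0,T]$ in terms of $T$ and the $\mathcal H^s$ norm of the datum.

For $K\ge1$, with constants depending on that norm,
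$$E_1(I_K\phi(0))\lesssim K^{2-2s}+\|I_K\phi(0)\|_{H^{\gamma/4}}^4\lesssim K^{2-2s},$$
because $\gamma-4s\le2-2s$. Hence
$$E_{1/M}(I_N\phi^M(0))=M^{\gamma-4}E_1(I_{MN}\phi(0))\lesssim M^{-2(s-s_c)}N^{2-2s}.$$
This is at most $1/2$ if $M=C_1N^{(1-s)/(s-s_c)}$ with $C_1$ large.

Divide $[0,MT]$ into $O(1+MTN^{-\beta(1-\varepsilon)})$ intervals to which Proposition 5.1 applies. As long as the energy of $I_N\phi^M$ is at most $1$, its total increase is
$$\lesssim N^{-\sigma+\varepsilon}+TN^{\frac{1-s}{s-s_c}-\beta-\sigma+(\beta+1)\varepsilon}.$$
By (6.1), this is less than $1/4$ if $\varepsilon$ is small and $N$ is large. By continuity, the energy stays below $1$ on all of $[0,MT]$. Undoing the scaling,
$$\sup_{[0,T]}\|(\phi,\phi_t)\|_{\mathcal H^s}^2\lesssim\sup_{[0,T]}E_1(I_{MN}\phi)\le M^{4-\gamma}.\qquad∎$$

## 7. Proof of Lemma 5.3

Let $b$ be a smooth vector field with $|b|\lesssim1$ and spatial Fourier support in $|\xi|\le1/4$. Then Lemma 5.2(b) applies to $w_\lambda=\mathcal A_bu_\lambda$. Since $B^2\lesssim N$ and $\gamma<3$,
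$$\int_J|\langle G,\mathcal A_bu\rangle|\,dt\lesssim N^{\gamma-3+C/p}\lesssim1.\tag{7.1}$$

**Step 1. A Morawetz estimate on moving tubes.** Let $\rho=|u|^2$ and
$$D_r(t)=\iint_{\mathbb T_r(t)\times\mathbb T_r(t)}\frac{\rho(x)\rho(y)}{|x-y|^\gamma}\,dx\,dy.$$
We claim that, for every tube of radius $r\ge R$,
$$\int_JD_r\,dt+\iint_{\mathbb T_r}\big(|\nabla^\perp u|^2+r^{-2}\rho\big)\lesssim r.\tag{7.2}$$

Let $\mathcal M$ be the supremum of $r^{-1}\int_JD_r\,dt$ over these tubes. It is finite because $D_r\le4$. Cut $\mathbb T_r(t)$ into $O(L_r/r)$ pieces of diameter $O(r)$. By (2.3) and Cauchy–Schwarz,
$$\Big(\int_{\mathbb T_r(t)}\rho\Big)^2\lesssim L_rr^{\gamma-1}D_r(t).$$
The exponent $\beta$ was chosen so that $\tau L_RR^{\gamma-6}\sim1$. Since $L_r\le(r/R)L_R$ and $R\le\tau$, we obtain
$$r^{-2}\int_{\mathbb T_r(t)}\rho\lesssim(R/r)^{(4-\gamma)/2},\qquad r^{-3}\iint_{\mathbb T_r}\rho\lesssim(R/r)^{(5-\gamma)/2}\mathcal M^{1/2}.\tag{7.3}$$

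For $r\ge\tau$, the terms $D_r$ and $|\nabla^\perp u|^2$ in (7.2) are controlled by the energy. For $R\le r\le\tau$, use the weight
$$a=\sqrt{r^2+|z^\perp|^2+d^2},\qquad d=\sqrt{\tau^2+|z|^2}-\tau,\qquad z=x-x_0-te.$$
Since $d\sim\min(|z|,|z|^2/\tau)$, we have $a\sim r$ on $\mathbb T_{2r}$, and $a\gtrsim r'$ outside $\mathbb T_{r'}$. Moreover,
$$\nabla^2a(\xi,\xi)\ge\frac{r^2}{a^3}|\xi^\perp|^2,\qquad\partial_e^2a\le\frac3\tau,\qquad|\nabla_{t,x}^ka|\lesssim a^{1-k}.\tag{7.4}$$

For the first inequality, write $a=|\Gamma|$ with $\Gamma=(r,z^\perp,d)$. Then
$$a\nabla^2a(\xi,\xi)=|\partial_\xi\Gamma|^2-a^{-2}(\Gamma\cdot\partial_\xi\Gamma)^2+d\,\nabla^2d(\xi,\xi)\ge r^2a^{-2}|\partial_\xi\Gamma|^2,$$
because $d$ is convex and the first component of $\partial_\xi\Gamma$ vanishes. For the second, $\partial_e^2a\le|\nabla d|^2/d+\partial_e^2d\le2/\tau+1/\tau$. The third follows from $a\lesssim\tau+|z|$ and $|\nabla^kd|\lesssim(\tau+|z|)^{1-k}$ for $k\ge1$.

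Apply (2.8) with $b=\nabla a$, so that $b_t=-\nabla^2a\,e$. By Cauchy–Schwarz for the nonnegative form $\nabla^2a$, the first two terms on its right side are together at least
$$\tfrac12\nabla^2a(\nabla u,\nabla u)-\tfrac12\partial_e^2a\,|u_t|^2.$$
The negative term has space-time integral $O(1)$.

We have $|c|^2+|c_t|\lesssim a^{-2}$ and $|\Box c|\lesssim a^{-3}$. Summing (7.3) over the radii $2^jr$ shows that the boundary terms are $O(1)$ and that $\iint\rho|\Box c|\lesssim\mathcal M^{1/2}$.

The integrand of the double integral in (2.8) is nonnegative. By (7.4) and convexity of $\mathbb T_{2r}(t)$, that integral is
$$\gtrsim\frac1r\iint_{\mathbb T_{2r}(t)\times\mathbb T_{2r}(t)}\frac{|x^\perp-y^\perp|^2}{|x-y|^{\gamma+2}}\rho(x)\rho(y)\ \ge\ \frac{\gamma-1}{\gamma r}D_{2r}(t).$$
The last inequality is Plancherel's theorem for $\rho1_{\mathbb T_{2r}(t)}$. Indeed, with $\mathcal K=|x|^{-\gamma}$, the Fourier transform of $\gamma|x^\perp|^2|x|^{-\gamma-2}=-x^\perp\cdot\nabla^\perp\mathcal K$ is
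$$\big(2+(\gamma-3)|\xi^\perp|^2/|\xi|^2\big)\widehat{\mathcal K}\ge(\gamma-1)\widehat{\mathcal K}.$$

We have shown that, for some $c_1>0$,
$$\frac{c_1}r\Big(\int_JD_{2r}\,dt+\iint_{\mathbb T_{2r}}|\nabla^\perp u|^2\Big)\le C(1+\mathcal M^{1/2})+\int_J\langle G,\mathcal A_{\nabla a}u\rangle\,dt.$$
Average this over translates of $x_0$, against a fixed nonnegative Schwartz function that is positive on the unit ball and has Fourier support in $|\xi|\le1/4$. The averaged vector field satisfies (7.1). Every translate of $\mathbb T_{2r}$ by at most $1$ contains $\mathbb T_r$. Thus
$$\frac1r\Big(\int_JD_r\,dt+\iint_{\mathbb T_r}|\nabla^\perp u|^2\Big)\lesssim1+\mathcal M^{1/2}.$$
Taking the supremum gives $\mathcal M\lesssim1$. Together with (7.3), this proves (7.2).

**Step 2. The potential on a tube.** Let $V^{(r)}(x)=r^{-\gamma}\int_{B(x,r)}\rho$, and let $x\in\mathbb T_R(t)$.

For $r\ge R$, (2.3) gives $(V^{(r)})^2\lesssim r^{-\gamma}D_{2r}(t)$. Hence, by (7.2), the dyadic sum $V^{\rm far}=\sum_{r\ge R}V^{(r)}$ satisfies
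$$\|V^{\rm far}\|_{L^2L^\infty(\mathbb T_R)}\lesssim R^{(1-\gamma)/2}\le R^{-1/2}.\tag{7.5}$$
For $1\le r\le R$, the embedding $H^1\subset L^p$ on transverse discs of radius $2R$ gives
$$V^{(r)}\lessapprox r^{2-\gamma}\int_{\mathbb T_{2R}(t)}\big(|\nabla^\perp u|^2+R^{-2}\rho\big).$$
Sum these bounds in (2.3), using (7.2), $\gamma>2$ and $\tau\le R^3$. This gives
$$\|W_{u_1}\|_Y^2\lessapprox R+(\tau/R)^{1/2}\lesssim R.\tag{7.6}$$

Next, $\|W_u\|_Y\le\sum\lambda^{-\alpha}B_\lambda\lesssim B$. Let $V^{\rm near}=(|x|^{-\gamma}1_{|x|\le R})*\rho$. Then $V_u\lesssim V^{\rm near}+V^{\rm far}$, and
$$\|V^{\rm near}u\|_{L^2(\mathbb T_R(t))}\le\|W_u\|_{L^\infty(\mathbb T_R(t))}D_{2R}(t)^{1/2}.$$
By (7.2) we also have $\|u\|_{L^2(\mathbb T_R)}\lesssim R^{3/2}$. Cauchy–Schwarz in time and (7.5) give
$$\|F(u)\|_{L^1L^2(\mathbb T_R)}\lesssim BR^{1/2}+R.\tag{7.7}$$

**Step 3. Strichartz estimates on a tube.** For $\nu\ge N/K_0$, (5.1) and (5.2) give $\nu^{-1/p}B_\nu\lessapprox1$. So fix $\nu<N/K_0$ and a tube $\mathbb T_R$. Let
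$$\chi=\chi_0(z^\perp/R,\ z\cdot e/L_R),$$
where $\chi_0$ is a fixed real Schwartz function with Fourier support in $|\xi|\le1/4$, chosen so that $\chi\ge1$ on $\mathbb T_{2R}$.

The function $v=\chi u_\nu$ has frequency $\nu$ and solves $(\Box+\kappa^2)v=\chi P_\nu G+H$, where
$$H=-\chi P_\nu F(u)-2\partial_e\chi\,(\partial_t+\partial_e)u_\nu-2\nabla^\perp\chi\cdot\nabla^\perp u_\nu-(\Delta^\perp\chi)u_\nu.$$
The preceding bounds are uniform over translates of the tube. They therefore survive convolution with the kernel of $P_\nu$, and can be summed over the rapidly decaying tails of $\chi$. From (7.3), (7.2) and (7.7) we get
$$\|(\nabla_{t,x}v,\kappa v)\|_{L^\infty L^2}\lesssim1,\qquad\|H\|_{L^1L^2}\lesssim BR^{1/2}+R+\frac\tau{L_R}+\Big(\frac\tau R\Big)^{1/2}\lesssim BR^{1/2}+R.$$

Let $v'$ solve $(\Box+\kappa^2)v'=\chi P_\nu G$ with zero data. If $w$ has frequency $\nu$ and $\|w\|_{Z_\nu}\le1$, then (2.5) gives $[P_\nu(\chi w)]_\nu\lesssim[w]_\nu\lessapprox\nu$. By Lemmas 2.2 and 5.2(c),
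$$\|(\nabla_{t,x}v',\kappa v')\|_{L^\infty L^2\cap Z_\nu}\lesssim N^{\gamma-4+C/p}B\lesssim1.$$

Split $J$ into $n\lesssim BR^{1/2}+R$ intervals, on each of which $\|H\|_{L^1L^2}\le1$. The function $v-v'$ has bounded linear energy and forcing term $H$. So Lemma 2.2 gives $\|\nabla_{t,x}v\|_{Z_\nu}\lesssim1$ on each of these intervals. Apply (2.5) and add the squares:
$$\nu^{2\alpha-2}\|W_{\nabla_{t,x}v}\|_{L^2L^\infty}^2\lessapprox n.\tag{7.8}$$
If $\nu\ge2$, then $v$ is a convolution of $\nabla v$ with a kernel of $L^1$ norm $O(1/\nu)$, so also $[v]_\nu^2\lessapprox n$. If $\nu=1$, (7.6) gives $[v]_1^2\lessapprox R$.

The slice $\mathbb T_{2R}(t)$ contains the $R$-neighborhood of $\mathbb T_R(t)$, and on it $U_\nu\lesssim|v|+\nu^{-1}|\nabla_{t,x}v|$. Split the integral defining $V_{U_\nu}$ at distance $R$, and use the energy for the outer part. On $\mathbb T_R$ this gives
$$V_{U_\nu}\lesssim V_v+\nu^{-2}V_{\nabla_{t,x}v}+\nu^{-2}R^{-\gamma}+1_{\{\nu=1\}}V_{u_1}.$$
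Since $\tau R^{-\gamma}\le R$, (7.6) and (7.8) yield $B_\nu^2\lessapprox BR^{1/2}+R$.

Taking the supremum over $\nu$ gives $B^2\lessapprox BR^{1/2}+R$, and hence $B^2\lessapprox R$. ∎
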